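\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Sort}{\mathrm{Sort}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\ts}{\mathtt{s}}
\newcommand{\tO}{\mathtt{o}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title{Algebraic and non-D-finite pattern-avoiding machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $\sigma$-machine of Cerbai, Claesson and Ferrari passes a permutation greedily through a $\sigma$-avoiding stack and then through an increasing stack. We enumerate the sortable permutations for $\sigma=213$, $231$ and $312$, the three patterns of length three that had remained open. All three generating functions are algebraic. We prove the conjecture that $312$-sortable permutations are equinumerous with $201$-avoiding ascent sequences, as well as the cubic equation conjectured for the latter by Guttmann and Kot\v{e}\v{s}ovec. Finally, we show that algebraicity does not extend to longer patterns: for every $k\geq4$, the generating function for $\sigma=1432\,56\cdots k$ is not D-finite.
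\end{abstract}

\section{Introduction}

Knuth \cite{Kn} proved that one stack sorts exactly the $231$-avoiding permutations. For two stacks in series no enumeration is known, and much of the literature concerns restricted devices. The best known is that of West \cite{W}, who makes two greedy passes through an increasing stack; its sortable permutations were counted by Zeilberger \cite{Z}.

Cerbai, Claesson and Ferrari \cite{CCF} placed West's device in an infinite family. The first stack of the \emph{$\sigma$-machine}, read from top to bottom, must avoid $\sigma$. The next input entry is pushed whenever this is legal; otherwise the stack is popped. If $s_\sigma(\pi)$ denotes the output of this stack, then $\pi$ is \emph{$\sigma$-sortable} when $s_\sigma(\pi)$ avoids $231$. Write $\Sort(\sigma)$ for the set of such permutations, $\Sort_n(\sigma)$ for those of length $n$, and
\[F_\sigma(x)=\sum_{n\geq1}|\Sort_n(\sigma)|x^n.\]

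The main theorem of \cite{CCF} says that, for $\sigma$ of length $k\geq3$, the set $\Sort(\sigma)$ is a class exactly when $\sigma_2\sigma_1\sigma_3\cdots\sigma_k$ contains $231$, and it identifies this class. It gives no description of the nonclasses, which include five of the six patterns of length three. The class $\Sort(321)$ and the nonclass $\Sort(123)$ are enumerated in \cite{CCF}, and $\Sort(132)$ in \cite{CCFS}; all three have algebraic generating functions. To our knowledge, the patterns $213$, $231$ and $312$ have remained open; see Cerbai \cite{C1,C2} for structural results. For $312$, the data in \cite{CCF} led to a conjectured match with A202062 in \cite{Sl}, which counts $201$-avoiding ascent sequences. Guttmann and Kot\v{e}\v{s}ovec \cite{GK} in turn conjectured a cubic equation for that sequence.

In this paper we settle all these cases. After the preliminaries of Section~\ref{prelim}, we compute $F_{213}$, $F_{231}$ and $F_{312}$ in Sections~\ref{s213}, \ref{s231} and \ref{s312}. Section~\ref{asc} proves the two conjectures. Thus $F_\sigma$ is algebraic for every $\sigma$ of length three, and one may ask whether this holds for every $\sigma$. Section~\ref{s1432} shows that it fails at each length $k\geq4$, where $F_\sigma$ need not even be D-finite, that is, satisfy a linear differential equation with polynomial coefficients.

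We use several standard methods: the kernel method and its nonlinear version \cite{BMJ}; Tutte's invariants, together with decoupling functions as in \cite{BBR}; and the exhibition of infinitely many poles after iterating a kernel equation, as in \cite{MR}.

\section{Preliminaries and notations}\label{prelim}

From now on $\sigma$ has length at least three. Symbols introduced after this section are local to their section, except that Section~\ref{asc} continues Section~\ref{s312}.

Stop the first stack just after the last entry of $\pi$ is pushed. Let $O$ be its output so far and $S$ its content from top to bottom. Then $s_\sigma(\pi)=OS$, and $S$ ends with $\pi_1$. An entry of a word is \emph{dead} if a larger entry follows it in that word, and \emph{live} otherwise. If $OS$ avoids $231$, the dead entries of $O$ are smaller than its live entries and than all entries of $S$.

Now append to $\pi$ an entry $v$, whose value lies in one of the gaps determined by the old values. Write $S=S'S''$, where $S''$ is the longest suffix such that $vS''$ avoids $\sigma$.

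\begin{lemma}\label{append}
The permutation $\pi v$ is sortable if and only if $\pi$ is sortable and
\begin{enumerate}
\item[(i)] $v$ exceeds all dead entries of $OS'$;
\item[(ii)] no entry $o$ of $OS'$ satisfies $\min S''<o<v$;
\item[(iii)] $vS''$ avoids $231$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $s_\sigma(\pi v)=OS'vS''$. The conditions exclude $v$ as the $1$, the $3$ and the $2$ of a $231$, respectively.
\end{proof}

We also use a tree version of the labelled Dyck paths of \cite{C1}. The \emph{tree of $\pi$} has root $\pi_1$, and the children of an entry are the entries pushed directly onto it, in order of arrival. Its preorder word is $\pi$ and its postorder word is $s_\sigma(\pi)$. Let $S(v)$ be the word read from a vertex $v$ to the root. A labelled plane tree is the tree of a permutation exactly when
\begin{enumerate}
\item[(a)] every $S(v)$ avoids $\sigma$;
\item[(b)] if $u$ is the sibling immediately to the left of $v$, then $vS(u)$ contains $\sigma$.
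\end{enumerate}
Indeed, these say that, on reading the preorder word, each entry pops the stack precisely down to its parent. Given (a), the occurrence in (b) must begin with $vu$. So, if $\sigma_1<\sigma_2$, the tree of a sortable permutation is \emph{admissible}: its postorder word avoids $231$ and siblings decrease from left to right.

The \emph{blocks} of a word are the components of its finest direct sum decomposition. The next lemma is similar in spirit to Chapoton's decomposition of Tamari intervals \cite{Ch}.

\begin{lemma}\label{blocks}
Admissible trees are in bijection with the finite outcomes of the following construction, which gives each vertex $v$ a list $W(v)$ of blocks. The list of the root has one block, the root itself. For each $v$, choose its number $m\geq0$ of children, named $v_1,\dots,v_m$ from right to left. If $m\geq1$, choose a factorization $W(v)=W_m\cdots W_1W_0$ into possibly empty lists. Then $W(v_i)$ is $W_i$ followed by one new block, made of $v_i$ and the entries of $W_{i-1},\dots,W_0$.

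In the corresponding tree, $W(v)$ lists the topmost $|W(v)|$ blocks of $S(v)$, with the top one last, and
\[W_0<v_1<W_1<\dots<v_m<W_m<\text{the other entries of }S(v).\]
\end{lemma}
\begin{proof}
Fix a plane tree. Let $\omega(v)$ be the suffix of the postorder word starting at $v$, and let $v^+$ be the vertex after $v$ in that word. Number the blocks of $\omega(v)$ from right to left as $1,\dots,\ell(v)$. Prefixing $v$ to a $231$-avoiding word preserves avoidance exactly when the entries smaller than $v$ form a prefix. This prefix is a union of blocks, which merge with $v$. Hence the labellings with $231$-avoiding postorder word correspond to the functions $\ell$ with $\ell(\mathrm{root})=1$ and $1\leq\ell(v)\leq\ell(v^+)+1$. Here $v$ exceeds exactly the blocks of $\omega(v^+)$ numbered $\ell(v)$ or more.

If $u$ is the sibling immediately to the left of $v$, the number of the block of $\omega(u^+)$ containing $v$ is the minimum of $\ell$ on the subtree of $v$. So $u>v$ if and only if $\ell(u)$ is at most this minimum. Put $f(\mathrm{root})=1$, $f(v_m)=f(v)$, and $f(v_i)=\ell(v_{i+1})$ for $i<m$. Admissibility becomes
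\begin{equation}\label{heights}
f(v)\leq\ell(v_m)\leq\dots\leq\ell(v_1)\leq\ell(v)+1\qquad\text{for every non-leaf }v.
\end{equation}
Under \eqref{heights}, passing from $\omega(v)$ to $\omega(v_i)$ preserves the blocks numbered below $\ell(v_i)$ and merges everything else with $v_i$. By induction, the blocks of $S(v)$ are the traces on $S(v)$ of those of $\omega(v)$. Let $W(v)$ list those numbered $f(v),\dots,\ell(v)$. The choices in \eqref{heights} are exactly its factorizations.
\end{proof}

\section{The 213-machine}\label{s213}

Call an entry \emph{high} if it is larger than $\pi_1$ and \emph{low} if it is smaller. The \emph{label} of a sortable permutation lists, by decreasing value, the low entries of $S$ (each written $\ts$) and the low live entries of $O$ (each written $\tO$).

\begin{lemma}
Suppose that $\pi$ has label $L$. Its sortable extensions by a low entry correspond to the factorizations $L=L'L''$. The new label is $L'\ts\tO^k$ if $L''=\tO^k$, and $L'\ts\tO^{k+1}$ if $L''$ begins with $\tO^k\ts$. There is a sortable extension by a high entry exactly when $L$ has the form $\ts^i\tO^k$; it is unique and has label $L$.
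\end{lemma}
\begin{proof}
Since $S$ avoids $213$ and $231$ and ends with $\pi_1$, its low entries increase and its high entries decrease. We prove the lemma inductively, along with two properties:
\begin{enumerate}
\item[(P1)] the high entries of $O$ exceed $\max S$;
\item[(P2)] if $h\in S$ is high, the low entries of $O$ are smaller than all entries of $S$ beneath $h$.
\end{enumerate}

Let $v$ be high. If it causes a pop, some $a>v$ remains in $S''$, and $va\pi_1$ violates (iii). So $S''=S$, and (iii) forces $v>\max S$. Conversely, such a $v$ pops nothing and satisfies (i) and (iii). By (P1), condition (ii) can be met exactly when no low entry of $O$ exceeds $\min S$, that is, when $L=\ts^i\tO^k$. Then $v$ must lie immediately above $\max S$ in value.

Let $v$ be low. It pops down to and including the largest $u\in S$ with $u<v$, if there is one, and pops nothing otherwise. Thus (ii) and (iii) hold. The entries of $S'$ larger than $u$ are high and decreasing. If there are any, the entries of $O$ larger than $u$ are high by (P2), and exceed them by (P1). So the low live entries of $OS'$ are $u$ and the old ones larger than $u$, and (i) just asks that $v$ exceed the dead entries of $O$. This gives the stated rule. Both kinds of extension preserve (P1) and (P2).
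\end{proof}

By \cite{Z}, the series $W=1+F_{21}$ equals $1+\sum_{n\geq1}\frac{2(3n)!}{(n+1)!(2n+1)!}x^n$. Equivalently, $W=1+t-t^2$, where $t=x(1+t)^3$.

\begin{theorem}\label{t213}
We have
\begin{align*}
F_{213}&=\frac x2\left(2+W-\sqrt{(2+W)^2-\frac{4(1+W)}{1-x}}\right)\\
&=x+2x^2+5x^3+16x^4+62x^5+273x^6+1307x^7+\cdots.
\end{align*}
\end{theorem}
\begin{proof}
Consider walks on labels using only low extensions. To account for high entries, give a step weight $y=x/(1-x)$ if it ends at a label $\ts^i\tO^k$, and weight $x$ otherwise. Let $\bar f_k$ count the walks from $\tO^k$. Let $\bar g_k$ count those from $\tO^{k-1}\ts$ that are empty or whose first step has $L''$ nonempty. Define $f_k,g_k$ in the same way with all weights $x$. Then $F_{213}=y\bar f_0$. Also $f_0=W$, since on top of a maximal first entry the stack behaves as a $21$-avoiding stack.

A walk from $\tO^a\ts\tO^j$ acts to the right of $\tO^a\ts$ until, possibly, it acts to the left of that $\ts$, which erases everything to its right. Therefore
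\begin{equation}\label{fg}
\bar f_k=1+y\bar f_k\bar g_1+x\sum_{a=1}^kf_{k-a}\bar g_{a+1}\quad(k\geq0),\qquad
\bar g_k=\bar f_k-xW\bar g_{k+1}\quad(k\geq1).
\end{equation}
The same holds without bars and with $x$ in place of $y$. For $f(u)=\sum f_ku^k$ this gives
\begin{equation}\label{west}
f(u)=\frac1{1-u}+\frac{xf(u)(f(u)-1)}{u+xW}.
\end{equation}
Put $c=y\bar g_1$, so that $\bar f_0=1/(1-c)$. Summing \eqref{fg} yields
\[\bigl((1-c)(u+xW)-xf(u)\bigr)\sum_{a\geq1}\bar g_{a+1}u^a=u\Bigl(\frac1{1-u}-\frac{c(1-c)}y\Bigr).\]
The first factor has a root $U\in x\Q[[x]]$, and $U\neq0$ because its value at $0$ is $-cxW$. Together with \eqref{west}, we get
\[\frac1{1-U}=\frac{c(1-c)}y,\qquad xf(U)=(1-c)(U+xW),\qquad cf(U)=\frac1{1-U}-1+c.\]
Eliminating $U$ and $f(U)$ gives $y=cW-c^2(1+W)$. Hence $F=y/(1-c)$ satisfies $F^2-x(2+W)F+xy(1+W)=0$, and the first coefficient selects the root.
\end{proof}

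\section{The 231-machine}\label{s231}

\begin{lemma}
The trees of $231$-sortable permutations are the outcomes of Lemma~\ref{blocks} in which $W_0$ is nonempty whenever $m\geq2$.
\end{lemma}
\begin{proof}
Condition (a) is automatic, since $S(v)$ is a subword of the postorder word. Condition (b) asks that, for each $i<m$, some entry of $S(v)$ be smaller than $v_i$.
\end{proof}

\begin{theorem}\label{t231}
Let $\tau,U\in x\Q[[x]]$ be the algebraic series defined by
\[\tau=\frac{x}{(1-\tau)(1-U)^2},\qquad U=x+\frac{\tau U(1-U)}{1-\tau}.\]
Then
\[F_{231}=\frac{U(1-2\tau)}{(1-U)(1-\tau)^2}=x+2x^2+6x^3+23x^4+102x^5+\cdots.\]
\end{theorem}
\begin{proof}
Let $t_k$ count the subtrees whose root has a list of $k$ blocks. By the lemma,
\[t_k=x\Bigl(1+t_{k+1}+\sum_{m\geq1}\ \sum_{k_1+\dots+k_m\leq k-1}t_{k_1+1}\cdots t_{k_m+1}\Bigr).\]
Since $t_1=F_{231}$, the series $T(u)=\sum_{k\geq0}t_{k+1}u^k$ satisfies
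\begin{equation}\label{T}
(u-x)T+xF_{231}=\frac{xu}{(1-u)(1-T)}.
\end{equation}
Differentiation with respect to $u$ gives
\[T'(u)\Bigl(u-x-\frac{xu}{(1-u)(1-T)^2}\Bigr)=\frac{x}{(1-u)^2(1-T)}-T.\]
The bracket has a root $U\in x\Q[[x]]$, at which the right-hand side also vanishes. With $\tau=T(U)$, this is the stated system. Now set $u=U$ in \eqref{T}.
\end{proof}

\section{The 312-machine}\label{s312}

For a sortable permutation, $S$ now avoids $231$ and $312$. It is therefore layered: $S=L_r\cdots L_1$, with each $L_j$ decreasing and $L_r<\dots<L_1$. Define the \emph{label} $(c_1,\dots,c_{r+1})$ as follows. Put $c_1=|L_1|$. For $2\leq j\leq r$, let $c_j$ be $|L_j|$ plus the number of live entries of $O$ with value between $L_j$ and $L_{j-1}$. Let $c_{r+1}$ count the live entries of $O$ smaller than $L_r$.

\begin{lemma}
The permutation $1$ has label $(1,0)$. The sortable extensions of a permutation with label $(c_1,\dots,c_{r+1})$ have the following labels, once each:
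\[(c_1,\dots,c_r,a+1,c_{r+1}-a)\quad(0\leq a\leq c_{r+1}),\qquad
(c_1,\dots,c_{i-1},c_i+1,c_{i+1})\quad(1\leq i\leq r).\]
\end{lemma}
\begin{proof}
We also show inductively that each layer is an interval of values. If $v<\min S$, nothing is popped and $v$ forms a new layer. Only (i) restricts $v$, and this gives the first family. Otherwise, let $i$ be least with $\min L_i<v$. Then $S''=L_i\cdots L_1$, and (i) is automatic. Conditions (ii) and (iii) hold exactly when $v$ is immediately above $\max L_i$ in value. If $i<r$, the live entries smaller than $L_i$ are now those of $L_{i+1}$ and the old ones between $L_{i+1}$ and $L_i$. This gives the second family. In both cases the layers remain intervals.
\end{proof}

We encode this rule by an operator. Let $Y_{b,j}$ count, with weight $x$ per step, the nonempty walks from $(c_1,b)$ that end on their first return to length two, at $(c_1+1,j)$. Such a walk has at least $j-b$ steps. So $Yv^j=\sum_bY_{b,j}v^b$ defines a continuous $\Q(z)[[x]]$-linear operator on $\Q(z)[[x,v]]$, divisible by $x$. Here $v$ and $z$ are indeterminates. Put $w=1/(1-v)$.

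Every label has exactly one child of length two, and the step to it raises $c_1$. Appending this step shows that $[v^b]Y^iw$ is $x$ times the series of walks from $(c_1,b)$ that raise $c_1$ exactly $i-1$ times. Hence
\begin{equation}\label{Y}
F_{312}=\sum_{i\geq1}(Y^iw)\big|_{v=0},\qquad Yv^j=xv^j+x\sum_{i=1}^jv^{j-i}\,Y^iw.
\end{equation}
For the second identity, a first return with more than one step begins by moving to $(c_1,a+1,b-a)$. We then ignore $c_1$, and put $i=j-a$.

Set $\lambda=1-x$ and $\mu=1-x-x^2$, and consider the symmetric polynomial
\begin{align*}
Q(y,z)&=\bigl(x-(1-y)(1-z)\bigr)(y-x)(z-x)+\lambda x^2\\
&=(z-x)\bigl((1-z)y^2-(1-(1+x)z)y\bigr)+xz(1-z).
\end{align*}
Its discriminant in $y$ is $\Delta(z)=(z-x)\bigl((z-x)(1-(1+x)z)^2-4xz(1-z)^2\bigr)$. This has a simple zero, so the curve $Q=0$ is irreducible. The two roots $y$ lie in $\Q(z)[[x]]$:
\[y_0=x+\frac{x^2}{z(1-z)}+O(x^3),\qquad y_1=1+O(x).\]
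On the curve, write $t=(1-y)(1-z)$ and $\partial f=(f(z)-f(y))/(z-y)$.

\begin{lemma}\label{operator}
There is a series $m(z)\in\Q[1/z][[x]]$, equal to $x^2(1+F_{312})/z+O(z^{-2})$, such that for $y=y_1$
\[\partial\Bigl(\frac{(1-z)m(z)}z\Bigr)=\frac{x-t}{yz}.\]
\end{lemma}
\begin{proof}
Let $V$ be multiplication by $v$. Put $C=YV-VY$, $c=xYw$ and $c_z=(z-Y)^{-1}c$. By \eqref{Y}, $Y1=x$ and $Cv^j=Y^jc$, so $CV=YC$. Summing the second identity of \eqref{Y} over $j$ gives
\begin{equation}\label{cvec}
(1-v)c=x^2+x(1-Y)^{-1}c.
\end{equation}
Thus $m(z)=c_z|_{v=0}$ has the stated leading term. The operator $D=VC+CY$ satisfies
\[DV=VYC+C(VY+C)=(VY+C)C+YCY=YD.\]
For $\varepsilon=1/(z-v)$ it follows that $C\varepsilon=c_z$ and $D\varepsilon=(z-Y)^{-1}D1$. By \eqref{cvec},
\[D1=(v+x)c=(1+x)c-x^2-x(1-Y)^{-1}c.\]
Partial fractions in $Y$, followed by \eqref{cvec}, then give
\[(1-z)D\varepsilon=(1-(1+x)z)c_z+(1-v)c-x^2-\frac{x^2(1-z)}{z-x}.\]
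On the other hand, $(z-V)Y=Y(z-V)+C$ gives
\[(z-v)Y\varepsilon=x+c_z,\qquad (z-v)Y^2\varepsilon=x^2+(z-v)c_z-c+D\varepsilon.\]
Combining the last three identities, we obtain
\[\frac{Q(Y,z)}{z-x}\,\varepsilon=(1-z)c_z+c=(1-Y)(z-Y)^{-1}c.\]
For $y=y_1$, the operator on the left is $(Y-y)\bigl((1-z)(Y+y)-1+(1+x)z\bigr)$, and $Y-y$ is invertible. Apply its inverse and set $v=0$. With $M(z)=(1-z)m(z)$, the result is $(M(z)+x-t)/z=\partial M$, which rearranges to the claim.
\end{proof}

To solve this equation we introduce the rational functions
\begin{gather*}
\rho(z)=\lambda\Bigl(\frac1z-\frac1{1-z}+\frac zx\Bigr),\qquad
J_1(z)=\frac1{z^2}-\frac{1-x+x^2}{xz}+\frac{\lambda^2}{(1-z)^2}-\frac{\lambda(1+x-x^2)}{x(1-z)},\\
J_2(z)=\frac{\lambda^2z^2-\lambda\mu z}{x^2}-\frac{\lambda^2}{z-x},\qquad J=J_1+J_2,\qquad Z=-6x^2J-\frac{\mu^2}2-4\lambda x,
\end{gather*}
and the polynomials
\begin{align*}
P_4={}&(1-x+x^2)(1+229x+270x^2-1695x^3+1430x^4-235x^5+x^6),\\
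P_6={}&1-522x-8955x^2+37950x^3-70998x^4+131562x^5-253239x^6\\
&+316290x^7-218058x^8+80090x^9-14631x^{10}+510x^{11}+x^{12}.
\end{align*}

\begin{lemma}\label{curve}
On $Q=0$ we have $\partial\rho=(x-t)/(yz)$ and $\partial J_2=-\partial J_1=\lambda^2/(t-x)$; in particular, $J(y)=J(z)$. Moreover,
\begin{equation}\label{cubic}
-6\Delta(z)Z'(z)^2=4Z(z)^3-3P_4Z(z)-P_6.
\end{equation}
\end{lemma}
\begin{proof}
On the curve, $(y-x)(z-x)=\lambda x^2/(t-x)$, $yz=xt(1-t)/(\lambda(t-x))$ and $y+z=1-t+yz$. The first assertions follow by substituting these and their consequences
\begin{align*}
y+z&=1+x-\frac t\lambda+\frac{x^2}{t-x},&
\frac{2-y-z}{t^2}&=\frac1{t^2}+\frac{1+\lambda}{\lambda t}-\frac1{t-x},\\
\frac1{yz}&=\frac{\lambda^2}{x(1-t)}-\frac\lambda t,&
\frac{y+z}{(yz)^2}&=\frac1{yz}+\frac{\lambda^2}{t^2}+\frac{\lambda^2(x-2)}{xt}+\frac{\lambda^4}{x^2(1-t)}.
\end{align*}
The partial derivatives of $Q$ satisfy $Q_y^2=\Delta(z)$ and $Q_z^2=\Delta(y)$ on the curve. Differentiating $Z(y)=Z(z)$ therefore shows that the difference $H$ of the two sides of \eqref{cubic} satisfies $H(y)=H(z)$. Its only possible poles are $x,\infty,1,0$, and the curve contains $(x,\infty)$, $(\infty,1)$ and $(1,0)$. So it suffices to check that $H$ vanishes at $z=x$. Put $\nu=\lambda x$ and $z=x+\nu s$. Then
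\[Z=6\Bigl(\frac\nu s-\frac d{12}+As-Bs^2+O(s^3)\Bigr),\qquad
\frac{\Delta}{\nu^2}=-4\nu s+ds^2-2\nu Es^3+\nu^2\lambda^2s^4,\]
where
\begin{align*}
d&=1-6x+15x^2-10x^3+x^4,&A&=1+x-6x^2+8x^3-6x^4+x^5,\\
E&=\lambda(1-3x+x^2),&B&=2-3x-2x^3+7x^4-3x^5+x^6.
\end{align*}
The terms of $H$ in $s^{-3}$ and $s^{-2}$ cancel. Those in $s^{-1}$ and $s^0$ cancel because
\[P_4=d^2+240\nu A-24\nu^2E,\qquad P_6=d(d^2-504\nu A-36\nu^2E)-6048\nu^2B+216\nu^4\lambda^2.\qedhere\]
\end{proof}

\begin{theorem}\label{t312}
The series
\[G=1+18x-45x^2+26x^3+x^4+12x^3(1-x)(1+F_{312})\]
is the unique power series with constant term $1$ such that $4G^3=3P_4G+P_6$.
\end{theorem}
\begin{proof}
Let $I(z)=\rho(z)-\mu/(2x)-(1-z)m(z)/z$. By the two lemmas, $H=I^2-J$ satisfies $H(z)=H(y_1)$. At $z=1$ and $z=\infty$ respectively,
\[I=-\frac\lambda{1-z}+\frac{1+x-x^2}{2x}+O(1-z),\qquad
I=\frac{\lambda z}x-\frac\mu{2x}+\frac{2\lambda+x^2(1+F_{312})}z+O(z^{-2}).\]
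So the poles of $I^2$ and $J$ at these points cancel, and $H\in\Q[1/z]((x))$. If $H_n(z)$ were its first nonconstant coefficient in $x$, then $y_1=1+O(x)$ would give $H_n(z)=H_n(1)$. Hence $H$ is independent of $z$, and its value at $\infty$ is
\begin{equation}\label{kappa}
\kappa=\frac{\mu^2}{4x^2}+\frac{4\lambda^2}x+2\lambda x(1+F_{312}).
\end{equation}
Since $xI=z-\frac12+O(x)$, the series $I$ has a root $\zeta=\frac12+O(x)$. From $I^2=J+\kappa$ we get $J(\zeta)=-\kappa$ and $J'(\zeta)=0$. Thus $Z(\zeta)=G$, and \eqref{cubic} gives the equation. Uniqueness holds because $1$ is a simple root of $4G^3-3G-1$.
\end{proof}

\section{Ascent sequences avoiding 201}\label{asc}

An \emph{ascent sequence} is a sequence of nonnegative integers starting with $0$, in which each later entry is at most one more than the number of ascents among the preceding entries. It avoids $201$ if it has no subsequence $c,a,b$ with $a<b<c$.

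\begin{theorem}\label{tasc}
For every $n\geq1$, the number of $201$-avoiding ascent sequences of length $n$ is $|\Sort_n(312)|$.
\end{theorem}
\begin{proof}
Let such a sequence have maximum $M$. Among the values that can be appended, let $p$ be smaller than $M$ and $q$ larger. The sequence has type $H$ if it ends with $M$, and type $L$ otherwise. Appending $a<M$ forbids exactly the values strictly between $a$ and $M$; in particular, it never creates an ascent. So, starting from $H(0,1)$, both $H(p,q)$ and $L(p,q)$ produce $L(i,q)$ for $1\leq i\leq p$, and $H(p+i,q+1-i)$ for $1\leq i\leq q$. Appending $M$ produces $H(p,q)$ and $H(p,q+1)$, respectively.

Give a sequence weight $x^nu^pv^{q-1}$. Let $T(u,v)$ count all sequences and $L$ those of type $L$. Then
\[L=\frac{xu(T(1,v)-T)}{1-u},\qquad \lambda(T-L)=x+xvL+\frac{xu(uT(u,u)-vT)}{u-v},\]
and therefore
\[\Bigl(\frac{(\lambda+xv)(1-\lambda u)}{1-u}+\frac{xv^2}{u-v}\Bigr)T
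=x+\frac{xu(\lambda+xv)}{1-u}T(1,v)+\frac{xu^2}{u-v}T(u,u).\]
When the bracket vanishes, this becomes
\begin{equation}\label{asckernel}
xv^2T(1,v)=u(1-\lambda u)T(u,u)+(1-\lambda u)(1-v/u).
\end{equation}
Take $y=y_0$ and $v=\lambda/(t-x)$. For $u=1/(1-z)$, the bracket multiplied by $(1-u)(u-v)$ is $-v^2Q(y,z)/(\lambda(1-z))=0$. By symmetry, it also vanishes for $u=1/(1-y)$. Define
\[\Theta(z)=\lambda u\bigl((1-\lambda u)T(u,u)-\lambda\bigr),\qquad u=1/(1-z).\]
Subtracting the two instances of \eqref{asckernel} gives $\partial\Theta=-\lambda^2/(t-x)$. By Lemma~\ref{curve}, both $K_1=J_1-\Theta$ and $K_2=J_2+\Theta$ are unchanged when $z$ is replaced by $y_0$.

Let $\mathcal R$ be the ring of Laurent series in $x$ whose coefficients are rational in $z$ and regular at $0$. We have $K_1\in z^{-2}\mathcal R$ and $K_2\in(z-x)^{-1}\mathcal R$. Put $\alpha=K_1(x)$ and
\[\beta=K_2(0)=\lambda^2/x-\lambda^2+\lambda xT(1,1).\]
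An element of $\mathcal R$ vanishing at $z=x$, or at $z=0$, is divisible in $\mathcal R$ by $z-x$, or by $z$. Hence $(K_1-\alpha)(K_2-\beta)=c/z+R(z)$, with $c\in\Q((x))$ and $R\in\mathcal R$. Invariance gives
\[c\Bigl(\frac1z-\frac1{y_0}+\frac1x\Bigr)+R(z)-R(y_0)=\frac cx.\]
Suppose that $n$ is least such that $c_n\neq0$ or $R_n$ is nonconstant, where the index denotes the coefficient of $x^n$. Then $c_n\bigl(\frac1z+\frac1{z(1-z)}\bigr)+R_n(z)$ is constant, which is impossible. So the product is a series $\gamma$ independent of $z$. As $z\to\infty$, $K_1$ vanishes and $K_2$ has a pole, so $\alpha=0$. Thus
\begin{equation}\label{square}
(K_1-K_2+\beta)^2=(J-\beta)^2-4\gamma.
\end{equation}
For $z=sx^{1/2}$ we have
\[x^{3/2}(K_1-K_2+\beta)=s-1/s+O(x^{1/2}),\qquad x^{3/2}(J-\beta)=-s-1/s+O(x^{1/2}).\]
So $K_1-K_2+\beta$ has roots $z_\pm=\pm x^{1/2}+O(x)$, where $J-\beta$ takes distinct nonzero values. By \eqref{square}, $J'(z_\pm)=0$ and $J(z_+)+J(z_-)=2\beta$. The value $J(\zeta)=-\kappa$, of order $x^{-2}$, is a third critical value of $J$. The corresponding values of $Z$ are the three roots of the cubic in \eqref{cubic}, so they sum to zero. This means that
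\[2\beta-\kappa=-\frac{\mu^2}{4x^2}-\frac{2\lambda}x.\]
By \eqref{kappa}, this is exactly $T(1,1)=F_{312}$.
\end{proof}

The equation of Theorem~\ref{t312}, written for $G/(1-x)$, is the cubic conjectured in \cite{GK}. Egge \cite{E} proved that $201$-avoiding ascent sequences are in bijection with $3412$-avoiding Fishburn permutations, so $F_{312}$ counts these as well.

\section{The 1432-machine and longer patterns}\label{s1432}

Let $\sigma=1432$. Give a block type $\ta$ if it is a single entry, type $\tc$ if it contains $321$, and type $\tb$ otherwise. We regard the lists of Lemma~\ref{blocks} as words in these letters. By (a), only the top block of $S(v)$ can have type $\tc$. Condition (a) holds for the children of $v$ exactly when such a block, if present, lies in $W_0$. Condition (b) then says that $W_1,\dots,W_{m-1}$ each contain a $\tb$. The new block of $v_1$ has type $\ta$ if $W_0$ is empty, type $\tb$ if $W_0=\ta^j$ with $j\geq1$, and type $\tc$ otherwise. The new blocks of $v_2,\dots,v_m$ have type $\tc$.

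For an indeterminate $p$, put
\begin{gather*}
a=x(1+p),\qquad a'=\frac{x(1-a)}{1-x-a},\qquad \kappa(a)=a(1-3a+a^2)-x(1-2a-a^2),\\
\Lambda=-\frac{\kappa(a)(1-a)^2}{a^4(1-x-a)},\qquad
R=(1-\Lambda)\frac{a(1-a)}{1-2a}=\frac{(1-a)(1-2a)(a-a^2-x)}{a^3(1-x-a)}.
\end{gather*}

\begin{lemma}\label{qdiff}
There is $\Psi\in\Q[p][[x]]$ which, as a function of $a$, satisfies $\Psi(a')=\Lambda\Psi(a)+R$. If $F_{1432}$ is D-finite, then so is $\Psi|_{a=x}$.
\end{lemma}
\begin{proof}
We use series $X=\sum X(W)W$ in the noncommuting letters $\ta,\tb$. Write $X^*=(1-X)^{-1}$ and $X=X_0+X_1$, where $X_1$ collects the words containing $\tb$. Let $g(W)$ count the subtrees whose root has list $W\tc$, and put $h=gg_1^*$. The rules above give
\begin{equation}\label{g}
g=x(1+h)(\ta+\tb)^*,\qquad 1+h=(1+g_0)g_1^*,\qquad g_0=h_0=\frac{x}{1-x-\ta}.
\end{equation}

The vertices whose list has no $\tc$ form an initial part of the rightmost branch; call them \emph{steps}. Starting from the empty word, each step appends $\ta$ or replaces a suffix $\ta^j$, with $j\geq1$, by $\tb$. A step with siblings also removes a possibly empty prefix $P=W_m\cdots W_2$. This is allowed when a $\tb$ is already present to the right of $P$, and the subtrees of the siblings contribute $h(P)$. If the last step has list $W$, its descendants contribute $e(W)$, where
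\[e=\ta^*+(1+h)N,\qquad N=(\ta+\tb)^*-\ta^*.\]
So $1+F_{1432}$ is the total weight of the following objects. Choose words $P_1,\dots,P_r,W$, with $r\geq0$. Produce their concatenation from left to right, using one step for each $\ta$ and any number $j+1\geq2$ of steps for each $\tb$. Choose steps $t_1<\dots<t_r$, with $t_i$ later than the completion of the first $\tb$ to the right of $P_i$, which must exist. The weight is $h(P_1)\cdots h(P_r)e(W)$, times $x$ per step.

Refine the count to $\Phi(p,s)$ by marking any set of steps, all before $t_1$ if $r\geq1$. Each marked step has weight $p$ or $s$. The $p$-marks must precede the $s$-marks, and the $s$-marks must follow the completion of the first $\tb$. Put $\psi(p)=[s^1]\Phi(p,s)$ and
\[b=\frac{a^2}{1-a},\qquad D=1-a-b=\frac{1-2a}{1-a},\qquad\gamma=\frac x{1-x-a}.\]
A subscript $s$ means that $p$ is replaced by $s$, and a prime that it is replaced by $\gamma$; this agrees with the definition of $a'$. Let $X[p,s]$ be obtained from $X_1$ by substituting $a,b$ for the letters up to and including the first $\tb$, and $a_s,b_s$ for the later ones. With $\Xi(p,s)=e[p,s]+h[p,s]\psi(s)$, we have
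\[\Phi(p,s)=\frac1{1-a}+\gamma\,\frac{\Phi(p,s)-\Phi(p,0)}s+\frac{p\,\Xi(p,p)-s\,\Xi(p,s)}{p-s}.\]
The first term counts the objects with no $\tb$. The second counts those with $r\geq1$ and no $\tb$ in $P_1$: delete $P_1$ and turn $t_1$ into the last $s$-mark. In the other objects, $M$ marks after the first $\tb$ have total weight $(p^{M+1}-s^{M+1})/(p-s)$. If $r\geq1$, we delete $P_1$, regard the remaining marks as marks of the first kind, and make $t_1$ the only mark of the second kind. This gives the third term.

Comparing $s=0$ with $s=\gamma$, we obtain
\begin{equation}\label{psi}
(p-\gamma)\psi(p)=\Xi(p,p)-\Xi(p,\gamma),\qquad \Phi(p,0)=\frac1{1-a}+\gamma\psi(p)+\Xi(p,p).
\end{equation}
It remains to evaluate $\Xi$. By \eqref{g}, $g_1(1-\ta-\tb)-g_0\tb=xh_1$ and $h_1=(1+g_0)g_1g_1^*$. With $\theta=D(1-g[p,p])$, these give
\[xh[p,s]=\frac{a'\gamma b}{\theta_s-a'},\qquad xh[p,p]=\frac{a'(D-\theta)}\theta.\]
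Thus $(D-\theta)(\theta-a')=\gamma b\theta$. In particular, $\theta$ is algebraic, and
\[(a-a'-xh[p,p])(\theta-a)=(D-a)(a-a')-\gamma ab=\frac{\kappa(a)}{1-x-a}.\]
Also $e[p,s]=(1+\gamma)N[p,s]+h[p,s]N[s,s]$, where $N[p,s]=b/((1-a)D_s)$. In terms of $\chi=(\psi+N[p,p])/(\theta-a)$, the first equation of \eqref{psi}, multiplied by $x$, reads
\[\frac{\kappa(a)}{1-x-a}\chi+a'\gamma b\,\chi'=\frac b{1-a}\Bigl(\frac aD-\frac{a'}{D'}\Bigr).\]
Since $\gamma=a'/(1-a)$, the series $\Psi=a^2\chi+a/D$ satisfies the required equation. At $p=0$, both $\Psi$ and $\Phi(0,0)=1+F_{1432}$ are nonconstant affine functions of $\psi(0)$ with algebraic coefficients. This proves the last assertion.
\end{proof}

The change of variables
\[x=\frac t{(1+t)^2},\qquad a=\frac{t+w}{(1+t)(1+w)}\]
turns $a\mapsto a'$ into $w\mapsto t^2w$. The points $a=x,0,1$ become $w=-t^2,-t,-1/t$. From now on we regard $\Psi,\Lambda,R$ as functions of $w$. At the fixed points $w=0,\infty$ we have $a-a^2=x$, hence $\Lambda=1$ and $R=0$. If $w_1,w_2,w_3$ correspond to the roots of $\kappa$, then
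\[\Lambda(w)=\frac{(1+tw)^2\prod_i(1-w/w_i)}{(1+w/t)^4(1+t^2w)},\qquad
R(w)=\frac{(1-t)^3(1+t)w(1-w)(1+tw)}{(t+w)^3(1+t^2w)},\]
and $w_1w_2w_3=-t^4$. For $0<|t|<1$ and $w\in\mathbb C$, define the meromorphic functions
\[\Pi(w)=\prod_{j\geq0}\Lambda(t^{2j}w),\qquad \Sigma(w)=\sum_{j\geq0}R(t^{2j}w)\Pi(t^{2j+2}w),\]
whose tails converge locally uniformly. Finally, put
\[E_i(t)=\frac{\Sigma(w_i)-\Sigma(-t^2)}{\Pi(-t^2)}.\]

\begin{lemma}\label{pole}
Let $0<|t|<1$. Suppose that, for some numbering of the roots, $w_1=-t^{2n}$ with $n\geq1$, and that $w_3^2$ is not an integer power of $t$. Then one of $E_1,E_2,E_3$ has a pole at $t$.
\end{lemma}
\begin{proof}
Since $w_2w_3=t^{4-2n}$, we have $w_2,w_3\notin\pm t^{\mathbb Z}$ and $w_2/w_3\notin t^{\mathbb Z}$. So each $w_i$ is a simple zero of $\Lambda$, each $\Pi(t^2w_i)$ is finite and nonzero, and the numerator and denominator of $E_i$ are holomorphic near $t$. Moreover, $\Pi(-t^2)=0$ and $\Sigma(-t^2)=\Sigma(w_1)$. It suffices to show that the $\Sigma(w_i)$ are not all equal.

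Suppose they all equal $c$. The function $f=(c-\Sigma)/\Pi$ is meromorphic in $w\in\mathbb C$, holomorphic at $0$, and satisfies
\begin{equation}\label{back}
f(w)=\bigl(f(t^2w)-R(w)\bigr)/\Lambda(w).
\end{equation}
A pole of least modulus must be some $w_i$ or $-1/t$. It is not $w_i$, because $c=\Sigma(w_i)$ gives $f(t^2w_i)=R(w_i)$. If it were $-1/t$, then $f$ would be holomorphic at $-t^3$, and \eqref{back} would give $f=a+O(a^2)$ near $a=0$. Near $a=1$, both $a'$ and $R$ are $a-1+O((a-1)^2)$. So the numerator in \eqref{back} would cancel the double zero of $\Lambda$ there.

Hence $f$ is entire. For large $|w|$, \eqref{back} gives $|f(w)|\leq(1+K/|w|)|f(t^2w)|+K/|w|$ for a constant $K$. So $f$ is bounded, and therefore constant. But $R/(1-\Lambda)=a(1-a)/(1-2a)$ is not constant, a contradiction.
\end{proof}

\begin{lemma}\label{many}
Infinitely many $t$ satisfy the hypotheses of Lemma~\ref{pole}.
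\end{lemma}
\begin{proof}
At $t=\xi=e^{2\pi i/3}$ we have $x=1$ and $\kappa=a^3-2a^2+3a-1$. This cubic is irreducible over $\Q$ and has exactly one real root. The map $a\mapsto w$ sends the real line into the unit circle. So we can number the roots near $\xi$ with $0<|w_1(\xi)|<1$ and $|w_3(\xi)|=1$.

Fix a branch $L(t)$ of $\log(-w_1(t))$. For every large multiple $n$ of $3$, the map $t\mapsto\xi\exp(L(t)/(2n))$ is a contraction of a small disc around $\xi$. Its fixed point $t_n$ satisfies $|t_n|<1$ and $w_1(t_n)=-t_n^{2n}$, and $t_n\to\xi$. Suppose that $w_3(t_n)^2=t_n^{j_n}$, with $j_n\in\mathbb Z$, for infinitely many $n$. Taking moduli gives $j_n/n\to0$. Cubing then gives $w_3(\xi)^6=1$, so $\kappa$ has a root in the quadratic field $\Q(\xi)$. This is impossible.
\end{proof}

\begin{theorem}\label{t1432}
The series $F_{1432}$ is not D-finite.
\end{theorem}
\begin{proof}
Near $t=0$ we can number the roots so that $w_1=t^4+\cdots\in\Q[[t]]$. The other two are conjugate elements of $\Q(\sqrt5)[[t]]$, with constant terms $(-1\pm\sqrt5)/2$. The tails defining each $E_i$ converge uniformly near $0$ and also $t$-adically. So each $E_i$ is meromorphic at $0$, and the Laurent series $E_2$ and $E_3$ are conjugate.

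Iterating Lemma~\ref{qdiff} gives $\Psi(0)=\Pi(w)\Psi(w)+\Sigma(w)$ for $w\in t^2\Q[[t]]$. Taking $w=w_1$ and $w=-t^2$ shows that $\Psi|_{a=x}=E_1$. Suppose that $F_{1432}$ is D-finite. Then $E_1$ is annihilated by a nonzero differential operator $\mathcal L$ with coefficients in $\Q[t]$.

We claim that $w_1$ continues to $w_2$ or $w_3$ along some loop in the unit disc. Otherwise the corresponding root $a_1$ of $\kappa$ would be holomorphic in the disc, and real for $0<t<1$. On the interval $[0,(3-\sqrt5)/2]$, the equation $\kappa(a)=0$ reads
\[x=a(1-a)-\frac{a^4}{1-2a-a^2}.\]
The right-hand side vanishes at both ends, so $a_1$ would stay in this interval. Its maximum there is less than $1/4$, whereas $x\to1/4$ as $t\to1$. This proves the claim.

Thus $\mathcal L$ annihilates $E_2$ or $E_3$, and by conjugation both. It then annihilates their continuations in the disc, whose poles must lie among the finitely many zeros of its leading coefficient. This contradicts Lemmas~\ref{pole} and~\ref{many}.
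\end{proof}

To reach longer patterns, write $\sigma^{(j)}=1432\oplus12\cdots j$ and $\beta^{(j)}=321\oplus12\cdots j$, where $\oplus$ denotes the direct sum.

\begin{prop}\label{longer}
For every $j\geq0$, we have $F_{\sigma^{(j)}}=A_j+B_jF_{1432}$, where $A_j$ and $B_j$ are rational series, and $B_j$ is nonzero with nonnegative coefficients.
\end{prop}
\begin{proof}
We use induction, so let $j\geq1$. In the tree of a $\sigma^{(j)}$-sortable permutation, call $v$ a \emph{reset} if $\ell(v)=1$, with $\ell$ as in \eqref{heights}. By (b), $\ell(v_m)\geq2$ whenever $m\geq2$. So the resets lie on the leftmost branch and have no siblings. Also by (b), a reset has at most one child. Each reset $v$ is therefore followed by a possibly empty tree $T$ without resets, whose entries are smaller than those of $S(v)$. The next reset, if any, hangs from the leftmost leaf of $T$, or from $v$ if $T$ is empty. The function $\ell-1$ describes $T$ as an admissible tree.

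If $S(v)$ contains $\beta^{(j)}$, then by (a) only a chain of resets can follow $v$. Otherwise, let $i\geq1$ be the smaller of $j$ and the length of a longest increasing subword of $S(v)$. For a word $X$ with entries smaller than those of $S(v)$, the word $XS(v)$ contains $\sigma^{(j)}$ exactly when $X$ contains $\sigma^{(j-i)}$, and likewise for $\beta$. So $T$ is empty or the tree of an arbitrary $\sigma^{(j-i)}$-sortable permutation. The stack at the next reset avoids $\beta^{(j)}$ exactly when the leftmost branch of $T$ avoids $\beta^{(j-i)}$. By (b), this means that $T$ is a path, labelled by an element of $\Av(231,\beta^{(j-i)})$.

Let $R_{ik}$ count those paths, including the empty one, for which the parameter of the next reset would be $k$. These series are rational, since every proper subclass of $\Av(231)$ has a rational generating function \cite{AA}. If $G_i$ counts the subtrees rooted at a reset with parameter $i$, then $F_{\sigma^{(j)}}=G_1$ and
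\[G_i=x\sum_{k=i}^jR_{ik}(1+G_k)+\frac x{1-x}\Bigl(1+F_{\sigma^{(j-i)}}-\sum_{k=i}^jR_{ik}\Bigr).\]
This system expresses $G_1$ as a rational series plus a linear combination of $F_{\sigma^{(0)}},\dots,F_{\sigma^{(j-1)}}$. The multipliers are rational series with nonnegative coefficients, and the last one is nonzero. The result follows.
\end{proof}

\begin{corollary}
The series $F_\sigma$ is algebraic for every $\sigma$ of length two or three. For every $k\geq4$, it is not D-finite for $\sigma=1432\,56\cdots k$.
\end{corollary}
\begin{proof}
The first statement combines Theorems~\ref{t213}, \ref{t231} and~\ref{t312} with \cite{CCF,CCFS,Z}. The second follows from Theorem~\ref{t1432} and Proposition~\ref{longer}.
\end{proof}

\section{Further work}

We have not determined which patterns of length at least four give an algebraic generating function. One may hope for a criterion as explicit as the one in \cite{CCF} for $\Sort(\sigma)$ to be a class. Our proof of Theorem~\ref{tasc} compares critical values of a rational function, and a bijective proof remains to be found.

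\end{document}
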